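\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\pf{\noindent{\bf Proof.} }
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\RR{{\mathcal R}}
\def\ud{\mathrm{d}}
\def\eps{\varepsilon}
\def\n{\mathbf{n}}

\begin{document}

\title{\Large\bf A short proof of the small-time asymptotics of the spectral heat content for isotropic L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, elementary proof of the theorem of Kobayashi and Park on the spectral heat content of a bounded $C^{1,1}$ open set, for isotropic L\'evy processes whose exponents vary regularly with index $\alpha\in(1,2]$. A pathwise inequality and Kac's formula for the mean maximum of a random walk express the heat loss of any isotropic L\'evy process as an explicit integral of its exponent, up to an error $O(t)$. The theorem then follows by dominated convergence.
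\end{abstract}

\section{Introduction}\label{section:introduction}

The spectral heat content $Q_D^X(t)$ is the mass that survives until time $t$ when particles start with unit density in an open set $D\subset\R^d$, move according to a process $X$, and are killed on leaving $D$. The behavior of the \textit{heat loss} $|D|-Q_D^X(t)$ for small $t$ was determined for Brownian motion in \cite{vdBD89} and for isotropic stable processes in \cite{Val2017,PS22}. L\'evy processes on the line with regularly varying exponents were treated in \cite{GPS19}. For isotropic L\'evy processes in dimension $d\ge2$ whose exponent $\psi$ varies regularly with index $\alpha\in(1,2]$, Kobayashi and Park \cite[Theorem 3.1]{KP} showed that the heat loss is asymptotic to a constant times $|\partial D|/\psi^{-1}(1/t)$. Our aim is to give a simple proof of their theorem, which is restated as Theorem \ref{thm:main}.

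The proof in \cite{KP} isolates a boundary layer and establishes separate limit theorems for a half-space, a ball and the complement of a ball, each by weak convergence in the Skorokhod space. Two later papers compare the heat loss with $\mu(t)=\E[\overline Z_t\wedge1]$, where $\overline Z$ is the running supremum of a coordinate of $X$. Lee and Park \cite{LP} use the same three model domains together with heat kernel and exit time estimates. They allow non-isotropic processes, under a scaling condition on the L\'evy density. Closest to the present paper is that of Sarkar \cite{Sarkar}, who proves $|D|-Q_D^X(t)\sim|\partial D|\mu(t)$ for a wide class of isotropic processes, not necessarily Markovian. He first treats a version of the heat content for smooth functions by Taylor expansion. He then obtains the lower bound by mollification in the space of functions of bounded variation, and the upper bound from the regularity of the signed distance function. To pass from either result to Theorem \ref{thm:main}, one must also find the asymptotics of $\mu(t)$. This is done in \cite[Lemma 3.4]{KP} by a functional limit theorem and a uniform tail estimate.

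We simplify both the geometric step and the one-dimensional step. The upper and lower bounds come together from one two-sided inequality, valid for every starting point and every path. No model domain, mollifier or smoothness of the distance function is needed. The one-dimensional step is an exact computation, so no convergence of processes or uniform tail estimate is needed either. The argument also proves more. Proposition \ref{prop:formula} determines the heat loss up to $O(t)$ for \textit{every} isotropic L\'evy process, an accuracy obtained for Brownian motion in \cite[Theorem 6.2]{vdBD89}.

The idea is as follows. Let $M_t$ be the largest displacement of the path up to time $t$. The boundary lies between two tangent balls, so the path leaves $D$ when its largest displacement in the normal direction exceeds its initial distance to $\partial D$, up to an error of order $M_t^2$. Integrating over the starting point shows that the heat loss is $|\partial D|\E[\overline Z_t]+O(\E[M_t^2])$ (Lemma \ref{lemma:geometry}). Once the large jumps are deleted, the error is $O(t)$ by Doob's inequality. Finally, Kac's formula gives $\E[\overline Z_t]$ in terms of $\psi$ (Lemma \ref{lemma:Kac}).

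The ingredients have earlier sources. The comparison with tangent balls is used in \cite{vdBD89,KP,LP}, and \cite{LP} observes that tangential motion costs only $O(t)$. Lemma \ref{lemma:geometry} may be viewed as a quantitative form, for the range of a path, of the principle of Kiderlen and Rataj \cite{KR06} that dilation or erosion by a small set changes volume by a boundary integral of its support function. Large jumps are removed in \cite[Theorem 5.1]{GPS19}. The random walk identity behind Lemma \ref{lemma:Kac} is from Kac \cite{Kac}, and we include its classical short proof, usually credited to Dyson. See \cite{Spitzer,BD57} for the full law of the maximum in discrete and continuous time.

Section \ref{section:preliminaries} fixes notation and states the standard facts we use. Section \ref{section:main} contains the results and their proofs, and Section \ref{section:examples} evaluates the formula in some examples. Under $\P_x$ the process starts at $x$, while $\P$ and $\E$ refer to a start at the origin. The letter $C$ denotes finite constants that do not depend on $t$.

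\section{Preliminaries}\label{section:preliminaries}

Throughout, $X$ is an isotropic (rotationally invariant) L\'evy process in $\R^d$, $d\ge2$, with c\`adl\`ag paths. Thus $\E[e^{i\xi\cdot X_t}]=e^{-t\psi(\xi)}$, where
\begin{equation}\label{eqn:LK}
\psi(\xi)=a|\xi|^2+\int_{\R^d}\bigl(1-\cos(\xi\cdot y)\bigr)\,\nu(\ud y),
\end{equation}
$a\ge0$, and $\nu$ is a rotationally invariant measure with $\int(1\wedge|y|^2)\,\nu(\ud y)<\infty$; see \cite{Sato}. The function $\psi$ is continuous, nonnegative and radial, and $\psi(r)$ denotes its value on $|\xi|=r$. The first coordinate $Z$ of $X$ is a symmetric L\'evy process in $\R$ with exponent $\psi$. We put
\[
\overline Z_t=\sup_{0\le s\le t}Z_s,\qquad M_t=\sup_{0\le s\le t}|X_s|,
\]
and use the bar in the same way for other real processes. The symmetric stable process in $\R$ with exponent $|\xi|^\alpha$ is denoted by $Y^{(\alpha)}$.

We write $\psi\in\RR_\alpha(\infty)$ if $\psi(\lambda r)/\psi(\lambda)\to r^\alpha$ as $\lambda\to\infty$ for each $r>0$. In that case Potter's bound \cite[Theorem 1.5.6]{BGT} provides, for each $\eps>0$, a number $b>0$ such that
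\begin{equation}\label{eqn:Potter}
\frac{\psi(\lambda r)}{\psi(\lambda)}\le2\max(r^{\alpha-\eps},r^{\alpha+\eps})\quad\text{whenever }\lambda\ge b\text{ and }\lambda r\ge b.
\end{equation}
For $\alpha>0$ we set $\psi^{-1}(u)=\inf\{r\ge0:\psi(r)\ge u\}$. By continuity, $\psi(\psi^{-1}(u))=u$, and $\psi^{-1}(u)\to\infty$ as $u\to\infty$. All asymptotic inverses of $\psi$ are asymptotically equal \cite[Theorem 1.5.12]{BGT}, so this choice does not affect the theorem.

Let $D$ be a bounded $C^{1,1}$ open set. That is, near each boundary point and in suitable coordinates, $D$ is the region above the graph of a function with Lipschitz gradient. Its volume is $|D|$, its surface area is $|\partial D|$, and its spectral heat content is
\[
Q_D^X(t)=\int_D\P_x(\tau_D^X>t)\,\ud x,\qquad\text{where }\tau_D^X=\inf\{s>0:X_s\notin D\}.
\]

We need two classical facts about $D$. The first is the ball condition \cite[Lemma 2.2]{AKSZ}: there is $R>0$ such that, for every $z\in\partial D$ with outward unit normal $\n$, the open balls tangent at $z$ satisfy
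\begin{equation}\label{eqn:balls}
B(z-R\n,R)\subset D,\qquad B(z+R\n,R)\subset\R^d\setminus\overline D.
\end{equation}
The second concerns the distance $\delta_D(x)$ from $x$ to $\partial D$. The function $V(u)=|\{x\in D:\delta_D(x)\le u\}|$ is continuous, and with $u^+=\max(u,0)$,
\begin{equation}\label{eqn:tube}
\bigl|V(u)-|\partial D|\,u^+\bigr|\le Cu^2\qquad\text{for all }u\in\R.
\end{equation}
Indeed, by the coarea formula, $V$ is the indefinite integral of the area of $\{x\in D:\delta_D(x)=u\}$. For $0<u\le R/2$ this area lies between $(1-u/R)^{d-1}|\partial D|$ and $(1-u/R)^{1-d}|\partial D|$ by \cite[Lemma 6.7]{vdBD89}, which gives \eqref{eqn:tube} in this range. For $u>R/2$ it suffices that $V(u)\le|D|$, and for $u\le0$ we have $V(u)=0$.

Finally, define
\[
G(u)=\int_0^1\frac{1-e^{-su}}{s}\,\ud s,\qquad u\ge0.
\]
Then $G(0)=0$, and $G'(u)=(1-e^{-u})/u$ lies between $0$ and $\min(1,1/u)$. Hence $G$ is increasing and $1$-Lipschitz, $G(u)\le u$, and $G(u)\le1+\log u$ for $u\ge1$.

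\section{Main Results}\label{section:main}

Here is the theorem to be proved.

\begin{thm}[Kobayashi and Park \cite{KP}]\label{thm:main}
Suppose that $D\subset\R^d$, $d\ge2$, is a bounded $C^{1,1}$ open set, and that $X$ is an isotropic L\'evy process with exponent $\psi\in\RR_\alpha(\infty)$ for some $\alpha\in(1,2]$. Then
\[
\lim_{t\to0}\psi^{-1}(1/t)\bigl(|D|-Q_D^X(t)\bigr)=|\partial D|\,\E[\overline Y^{(\alpha)}_1].
\]
\end{thm}

We deduce it from the following formula, which does not require regular variation.

\begin{prop}\label{prop:formula}
Let $D$ be as in Theorem \ref{thm:main}, let $X$ be any isotropic L\'evy process in $\R^d$, and let $b>0$. There is a constant $C=C(D,\psi,b)$ such that
\[
\left|\,|D|-Q_D^X(t)-\frac{|\partial D|}{\pi}\int_b^\infty G\bigl(t\psi(r)\bigr)\frac{\ud r}{r^2}\,\right|\le Ct\qquad\text{for all }t>0.
\]
\end{prop}

The formula also contains the stability result \cite[Corollary 3.2]{KP}, because adding a finite signed measure to $\nu$ changes $\psi$ by a bounded function.

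\begin{corollary}\label{cor:stability}
Let $D$ be as in Theorem \ref{thm:main}. If the exponents of two isotropic L\'evy processes $X$ and $U$ satisfy $\int_1^\infty|\psi^X(r)-\psi^U(r)|\,r^{-2}\,\ud r<\infty$, then $Q_D^X(t)-Q_D^U(t)=O(t)$.
\end{corollary}
\pf
Apply Proposition \ref{prop:formula} to both processes with $b=1$, and use that $G$ is $1$-Lipschitz.
\qed

The proof of Proposition \ref{prop:formula} takes two lemmas. The first reduces the problem to one dimension.

\begin{lemma}\label{lemma:geometry}
Let $D$ and $X$ be as in Proposition \ref{prop:formula}, and suppose that $\E[M_t^2]<\infty$. Then, with $C$ depending only on $D$,
\[
\Bigl|\,|D|-Q_D^X(t)-|\partial D|\,\E[\overline Z_t]\,\Bigr|\le C\,\E[M_t^2].
\]
\end{lemma}
\pf
Fix $x\in D$ and write $\delta=\delta_D(x)$. Let $z$ be a boundary point nearest to $x$ and let $\n$ be the outward unit normal at $z$, so that $x=z-\delta\n$. Expanding $|w\pm R\n|^2<R^2$, we can restate \eqref{eqn:balls} as
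\begin{equation}\label{eqn:balls2}
w\cdot\n>\frac{|w|^2}{2R}\quad\Longrightarrow\quad z+w\notin D\quad\Longrightarrow\quad w\cdot\n\ge-\frac{|w|^2}{2R}.
\end{equation}
With $c=2/R$, it follows that for every $y\in\R^d$,
\begin{equation}\label{eqn:key}
\delta<y\cdot\n-c|y|^2\quad\Longrightarrow\quad x+y\notin D\quad\Longrightarrow\quad\delta\le y\cdot\n+c|y|^2.
\end{equation}
To see this, take $w=y-\delta\n$ in \eqref{eqn:balls2}, so that $z+w=x+y$ and $w\cdot\n=y\cdot\n-\delta$. The premise of either implication in \eqref{eqn:key} forces $\delta\le|y|$. Hence $|w|\le2|y|$ and $|w|^2/(2R)\le c|y|^2$.

Since $D$ is open and the paths are right-continuous, $\P_x(\tau_D^X\le t)=\P(x+X_s\notin D\text{ for some }s\le t)$. By isotropy, the pair $(\sup_{s\le t}X_s\cdot\n,\,M_t)$ has the same law under $\P$ as $(\overline Z_t,M_t)$. Taking $y=X_s$, $s\le t$, in \eqref{eqn:key} therefore gives
\[
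\P\bigl(\delta_D(x)<\overline Z_t-cM_t^2\bigr)\le\P_x(\tau_D^X\le t)\le\P\bigl(\delta_D(x)\le\overline Z_t+cM_t^2\bigr).
\]
Integrate over $x\in D$. By Tonelli's theorem and the continuity of $V$,
\[
\E\bigl[V(\overline Z_t-cM_t^2)\bigr]\le|D|-Q_D^X(t)\le\E\bigl[V(\overline Z_t+cM_t^2)\bigr].
\]
It remains to check that $\bigl|V(u)-|\partial D|\overline Z_t\bigr|\le CM_t^2$ for $u=\overline Z_t\pm cM_t^2$. Note that $0\le\overline Z_t\le M_t$. If $M_t\le1$, then $|u|\le(1+c)M_t$ and $|u^+-\overline Z_t|\le cM_t^2$, so \eqref{eqn:tube} gives the bound. If $M_t>1$, the left side is at most $|D|+|\partial D|M_t\le(|D|+|\partial D|)M_t^2$.
\qed

The second lemma computes the mean supremum. It will be applied both to a coordinate of $X$ and to $Y^{(\alpha)}$.

\begin{lemma}\label{lemma:Kac}
Let $Z$ be a symmetric L\'evy process in $\R$ with exponent $\psi$ and $\E[|Z_1|]<\infty$. Then
\[
\E[\overline Z_t]=\frac1\pi\int_0^\infty G\bigl(t\psi(r)\bigr)\frac{\ud r}{r^2}\qquad\text{for all }t>0.
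\]
\end{lemma}
\pf
Fix $N\ge1$. Consider the random walk $S_k=Z_{kt/N}$, with steps $\eta_k=S_k-S_{k-1}$ and maxima $m_k=\max(0,S_1,\dots,S_k)$, $m_0=0$. On $\{S_k\le0\}$ we have $m_k=m_{k-1}$. On $\{S_k>0\}$ we have
\[
m_k=\eta_1+\max(0,\,\eta_2,\,\dots,\,\eta_2+\dots+\eta_k).
\]
A cyclic shift of $\eta_1,\dots,\eta_k$ preserves their joint law, fixes $S_k$, and turns the last maximum into $m_{k-1}$. This yields Kac's formula
\[
\E[m_k]-\E[m_{k-1}]=\E[\eta_1;\,S_k>0]=\frac1k\,\E[S_k^+],
\]
where the second equality holds because the steps are exchangeable. By symmetry and the identity $|v|=\frac2\pi\int_0^\infty(1-\cos rv)\,r^{-2}\,\ud r$,
\[
\E[S_k^+]=\frac12\E[|S_k|]=\frac1\pi\int_0^\infty\bigl(1-e^{-kt\psi(r)/N}\bigr)\frac{\ud r}{r^2}.
\]
Summing over $k$, we obtain
\[
\E\Bigl[\max_{0\le k\le N}Z_{kt/N}\Bigr]=\frac1\pi\int_0^\infty\sum_{k=1}^N\frac{1-e^{-kt\psi(r)/N}}{k}\,\frac{\ud r}{r^2}.
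\]
Let $N\to\infty$ through the powers of $2$. The maximum increases to $\overline Z_t$ by right-continuity. The sum is a lower Riemann sum of the nonincreasing function $s\mapsto(1-e^{-st\psi(r)})/s$ on $(0,1]$, so it increases to $G(t\psi(r))$. Monotone convergence finishes the proof.
\qed

\noindent\textbf{Derivation of Proposition \ref{prop:formula}.}
Let $\kappa=\nu(\{|y|>1\})<\infty$. Deleting the jumps of size greater than $1$ from $X$ leaves an isotropic L\'evy process. It agrees with $X$ on $[0,t]$ outside an event of probability $1-e^{-\kappa t}\le\kappa t$, and by \eqref{eqn:LK} its exponent differs from $\psi$ by at most $2\kappa$. The deletion thus changes $Q_D^X(t)$ by at most $\kappa|D|t$. As $G$ is $1$-Lipschitz, it changes the integral in the proposition by at most $2\kappa t/b$. So we may assume that $\nu$ is carried by $\{|y|\le1\}$.

Now $X$ is symmetric with bounded jumps, hence a square-integrable martingale, and Doob's inequality gives $\E[M_t^2]\le4\E[|X_t|^2]=4t\,\E[|X_1|^2]$. By Lemmas \ref{lemma:geometry} and \ref{lemma:Kac}, the asserted inequality holds with the integral taken over $(0,\infty)$. Moreover, \eqref{eqn:LK} now gives $\psi(r)\le Cr^2$. Since $G(u)\le u$, the part of the integral over $(0,b)$ is at most $Cbt$.
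\qed

\noindent\textbf{Derivation of Theorem \ref{thm:main}.}
Fix $\eps\in(0,\alpha-1)$ and take $b$ as in \eqref{eqn:Potter}. Put $\lambda=\psi^{-1}(1/t)$, so that $t=1/\psi(\lambda)$. As $t\to0$ we have $\lambda\to\infty$, and $\lambda t=\lambda/\psi(\lambda)\to0$ because $\alpha>1$. Proposition \ref{prop:formula} and the substitution $r\mapsto\lambda r$ give
\[
\lambda\bigl(|D|-Q_D^X(t)\bigr)=\frac{|\partial D|}{\pi}\int_{b/\lambda}^\infty G\left(\frac{\psi(\lambda r)}{\psi(\lambda)}\right)\frac{\ud r}{r^2}+o(1).
\]
For $\lambda\ge b$, the integrand is at most $G\bigl(2\max(r^{\alpha-\eps},r^{\alpha+\eps})\bigr)r^{-2}$ by \eqref{eqn:Potter}. This function is $O(r^{\alpha-\eps-2})$ at $0$ and $O(r^{-2}\log r)$ at infinity, so it is integrable on $(0,\infty)$. By dominated convergence,
\[
\lim_{t\to0}\lambda\bigl(|D|-Q_D^X(t)\bigr)=\frac{|\partial D|}{\pi}\int_0^\infty G(r^\alpha)\frac{\ud r}{r^2}=|\partial D|\,\E[\overline Y^{(\alpha)}_1].
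\]
The last equality is Lemma \ref{lemma:Kac} for $Y^{(\alpha)}$, which is integrable since $\alpha>1$.
\qed

\section{Examples}\label{section:examples}

For specific exponents, Proposition \ref{prop:formula} gives the leading constant in closed form together with an error bound.

\begin{example}[Stable Processes and Their Perturbations]
\begin{em}
Let $\psi(r)=r^\alpha$ with $\alpha\in(1,2]$. Integration by parts gives
\[
\E[\overline Y^{(\alpha)}_1]=\frac1\pi\int_0^\infty G(r^\alpha)\frac{\ud r}{r^2}=\frac\alpha\pi\int_0^\infty\bigl(1-e^{-r^\alpha}\bigr)\frac{\ud r}{r^2}=\frac\alpha\pi\,\Gamma\Bigl(1-\frac1\alpha\Bigr).
\]
Since $\int_0^1G(tr^\alpha)r^{-2}\,\ud r\le t/(\alpha-1)$, Proposition \ref{prop:formula} becomes
\[
|D|-Q_D^X(t)=\frac\alpha\pi\,\Gamma\Bigl(1-\frac1\alpha\Bigr)|\partial D|\,t^{1/\alpha}+O(t).
\]
By Corollary \ref{cor:stability}, the same expansion holds for truncated stable processes, for the relativistic exponent $(r^2+m^{2/\alpha})^{\alpha/2}-m$ with $m>0$, and for $r^\alpha+r^\beta$ with $0<\beta<1$. For $\alpha=2$ the constant is $2/\sqrt\pi$, as in \cite{vdBD89}. For Brownian motion in a smooth domain, the next term is a multiple of $t$ times the total mean curvature \cite{vdBLG94}, so the order of the error cannot be improved in general.
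\end{em}
\end{example}

\begin{example}[Cauchy Process]
\begin{em}
The exponent $\psi(r)=r$ is outside the range of Theorem \ref{thm:main}, but Proposition \ref{prop:formula} still applies. Here $\int_1^\infty G(tr)r^{-2}\,\ud r=t\int_t^\infty G(u)u^{-2}\,\ud u$, and $G(u)=u+O(u^2)$ near $0$. Therefore
\[
|D|-Q_D^X(t)=\frac{|\partial D|}{\pi}\,t\log\frac1t+O(t)\qquad\text{as }t\to0.
\]
The leading term is the one found in \cite[Theorem 1.1]{PS22}.
\end{em}
\end{example}

\end{document}
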